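\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{On the role of viscosity in the wave turbulence theory for stratified flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gamba, Smith and Tran constructed global strong solutions of a viscous near-resonance kinetic equation for oceanic internal waves, for initial data with more than three finite moments. We show that the equation is globally well posed for all nonnegative integrable data and every damping of order greater than one. The solution map is globally Lipschitz, and all moments are created instantly. We also show that the damping cannot be removed: without it, in dimensions two and three, every nonzero solution of finite energy blows up in finite time.
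\end{abstract}

\section{Introduction}
Internal gravity waves in the ocean exchange energy in triads, and the Garrett--Munk spectrum is usually attributed to this exchange (cf. \cite{GM,LPY}). Wave turbulence theory models the process by a kinetic equation for the wave density (cf. \cite{ZLF}). When near resonances are retained, the Dirac measure in the frequencies is replaced by a Lorentzian whose width depends on the solution (cf. \cite{LLNZ,LPY}). The energy is then no longer conserved, and one may ask what keeps it finite.

We study this question for the model of Gamba, Smith and Tran \cite{GST},
\begin{equation}\label{eq}
\partial_tf+\mu_kf=Q[f],\qquad f(0,k)=f_0(k)\ge0,\qquad \mu_k=2\nu|k|^\gamma,
\end{equation}
where $k\in\RR^d$, $d\ge2$, $\nu\ge0$ and $\gamma>0$. Viscous damping corresponds to $\gamma=2$. The collision operator is
\begin{equation}\label{defQ}
\begin{aligned}
Q[f](k)&=\iint_{\RR^{2d}}\big[\mathcal R_{k,k_1,k_2}-\mathcal R_{k_1,k,k_2}-\mathcal R_{k_2,k,k_1}\big]\,dk_1dk_2,\\
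\mathcal R_{k,k_1,k_2}&=\frac{|k||k_1||k_2|\,\Gamma\,\delta(k-k_1-k_2)}{(\omega_k-\omega_{k_1}-\omega_{k_2})^2+\Gamma^2}\,(f_1f_2-ff_1-ff_2),
\end{aligned}
\end{equation}
with $f_j=f(k_j)$ and $Q[0]=0$. The dispersion law and the broadening are
\[
\omega_k=\sqrt{\lambda_1+\lambda_2|k|^2},\qquad
\Gamma=(|k|^2+|k_1|^2+|k_2|^2)\int_{\RR^d}f\,dk,
\]
with $\lambda_1\ge0$ and $\lambda_2>0$. The constant in front of $Q$ has been absorbed in the time variable.

We denote by $L^1_N$ the space with norm $\|g\|_{L^1_N}=\int(1+|k|)^N|g|\,dk$. The mass, the first moment and the mean wave number are
\[
M[f]=\int f\,dk,\qquad E[f]=\int|k|f\,dk,\qquad m[f]=\frac{E[f]}{M[f]}.
\]
The energy $\int\omega_kf\,dk$ lies between $\sqrt{\lambda_2}E$ and $\sqrt{\lambda_1}M+\sqrt{\lambda_2}E$. A \emph{solution} on $[0,T)$ is a measurable $f\ge0$ whose mass is bounded on compact subintervals, and such that for a.e. $k$ the function $f(\cdot,k)$ is locally absolutely continuous and satisfies \eqref{eq} for a.e. $t$. Lemma \ref{L:bilinear} shows that $Q[f]$ is well defined in this class.

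The main theorem of \cite{GST} concerns $\nu>0$ and $\gamma=2$. For $N>0$ and nonzero data in $L^1_{N+3}$, it provides a global solution with values in $L^1_N$, unique within an invariant subset of $L^1_{N+3}$. Its proof uses the H\"older continuity of $Q$, and moment bounds which depend on a lower bound for the mass and grow doubly exponentially in time. Kim, Lvov, Smith and Tran \cite{KLST} recently gave a theorem of the same type for a different kernel and broadening, with $\gamma>2$ and again with three additional moments; we do not treat their model.

More is known for exact resonances. Viscous capillary waves were studied in \cite{NT}, and Lipschitz stability and moment creation were proved for a discrete model in \cite{TW}. Soffer and Tran \cite{ST} showed that isotropic solutions of the undamped acoustic equation lose energy to $|k|=\infty$ in finite time, in analogy with gelation (cf. \cite{EMP}, and see also \cite{StT}). The singularity found here is of another kind, since the energy itself diverges, and no symmetry is assumed. We are not aware of an earlier result on \eqref{eq} with $\nu=0$.

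Our existence proof starts from the kernel bound of \cite[Proposition 2.1]{GST}. We observe that $f\mapsto|k|^{-1}Q[f]$ is \emph{globally} Lipschitz on the positive cone of $L^1$. A fixed point argument in the manner of Fujita and Kato \cite{FK} then applies on every time interval. Our first result is the following.

\begin{theorem}\label{T:global}
Let $\nu>0$ and $\gamma>1$. For every $0\le f_0\in L^1(\RR^d)$ and every $T\in(0,\infty]$, equation \eqref{eq} has exactly one solution on $[0,T)$. For all $N\ge0$, the global solution satisfies
\[
f\in C([0,\infty);L^1)\cap C^1((0,\infty);L^1_N),\qquad
\|f(t)\|_{L^1_N}\le C_N(1+t^{-N/\gamma})e^{C_Nt}\|f_0\|_{L^1}.
\]
Any two solutions satisfy
\begin{equation}\label{stab}
\|f(t)-g(t)\|_{L^1}\le2e^{C_0t}\|f_0-g_0\|_{L^1}.
\end{equation}
If $f_0\in L^1_N$, then $f\in C([0,\infty);L^1_N)$ and
\begin{equation}\label{prop}
\|f(t)\|_{L^1_N}\le2e^{C_Nt}\|f_0\|_{L^1_N}.
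\end{equation}
The constants $C_N$ depend only on $N$, $\nu$ and $\gamma$.
\end{theorem}

If $\nu=0$ or $\gamma\le1$, a nonzero datum in $L^1_1$ still generates a unique maximal solution in $C([0,T_*);L^1_1)$, by Proposition \ref{P:local}. Our second result shows that without damping this solution is not global, however small or smooth the datum is.

\begin{theorem}\label{T:blow}
Let $\nu=0$, $0\le f_0\in L^1_1(\RR^d)$, $f_0\ne0$, and $m_0=m[f_0]$. There are absolute constants $c,C_*,K_1>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $d\in\{2,3\}$, then $T_*<\infty$. The same is true in every dimension if $\int kf_0\,dk\ne0$.
\item[(ii)] In every dimension, if $E[f_0]\ge K_1\big(\lambda_1^{1/4}M[f_0]^{1/2}+\lambda_2^{1/2}\big)$, then $c/m_0\le T_*\le C_*/m_0$.
\item[(iii)] Whenever $T_*<\infty$, the energy diverges:
\[
E[f(t)]\ge\frac{c\,M[f_0]\,e^{-2m_0t}}{T_*-t},\qquad 0\le t<T_*.
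\]
\end{itemize}
\end{theorem}

The proof has three ingredients. First, the second moment has a nonnegative production for the exact Lorentzian, whatever its width. Second, a truncation of this moment, corrected by an oscillating moment which detects narrow beams, satisfies a Riccati inequality at large wave numbers. Third, nearly collinear triads give a Riccati inequality at the remaining wave numbers. The use of convex test functions comes from the isotropic resonant theory (cf. \cite{KV,ST}), and the summation over scales in the third step is modelled on the gelation argument of \cite{EMP}.

The same estimates show that the threshold $\gamma=1$ in Theorem \ref{T:global} cannot be lowered.

\begin{theorem}\label{T:weak}
Let $\nu>0$, $0<\gamma<1$, and $0\le g\in L^1_2$, $g\ne0$. Let $f^L$ be the maximal solution with datum $f_0^L(k)=L^{-d}g(k/L)$, and $T_*^L$ its lifespan. Then for every $T>0$,
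\[
\lim_{L\to\infty}\ \sup_{0\le t<\min(T,T_*^L)}\frac{\|f^L(t)\|_{L^1_1}}{\|f^L_0\|_{L^1_1}}=\infty.
\]
Thus no estimate of the form \eqref{prop} holds for $N=1$.
\end{theorem}

\begin{remark}
Some cases are not settled here. We do not decide whether all solutions are global when $\nu>0$ and $\gamma\le1$. For $\nu=0$ and $d\ge4$, data with zero momentum which violate the condition in Theorem \ref{T:blow}(ii) are not covered. We also do not exclude a continuation past $T_*$ by solutions of infinite energy.
\end{remark}

The paper is organized as follows. Sections \ref{S:apriori} and \ref{S:Lip} contain the a priori and Lipschitz estimates, and Theorem \ref{T:global} is proved in Section \ref{S:global}. In Section \ref{S:lower} we estimate the collision operator from below. Theorems \ref{T:blow} and \ref{T:weak} are proved in Sections \ref{S:blow} and \ref{S:weak}.

The letters $c,C$ denote positive constants whose value may change. They are absolute unless a dependence is indicated.

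\section{A priori estimates}\label{S:apriori}
\subsection{Preliminaries}
For the triad $(p+q,p,q)$ and $M>0$, set
\begin{gather*}
S=|p|^2+|q|^2+|p+q|^2,\qquad \Delta(p,q)=\omega_p+\omega_q-\omega_{p+q},\\
h(p,q)=\frac{|p||q||p+q|}{S},\qquad \chi_M(p,q)=\frac{M^2S^2}{\Delta(p,q)^2+M^2S^2}.
\end{gather*}
The kernel in \eqref{defQ} is $h\chi_M/M$ with $M=M[f]$. The function $\omega$ is convex and subadditive, so $\Delta\ge0$. Since $S$ is at least twice the product of any two of the three lengths,
\begin{equation}\label{hbound}
h(p,q)\le\tfrac12\min(|p|,|q|,|p+q|).
\end{equation}
Moreover $0\le\chi_M\le1$, and
\begin{equation}\label{dM}
\Big|\partial_M\frac{\chi_M}{M}\Big|=\frac{S^2|\Delta^2-M^2S^2|}{(\Delta^2+M^2S^2)^2}\le\frac1{M^2}.
\end{equation}
We write $h_+=h(p,q)$ and $h_-=h(p,-q)=h(q,p-q)=h(p,q-p)$. For a given $f$ of mass $M$, we use the notation
\[
\langle G\rangle=\frac1M\iint_{\RR^{2d}}G(p,q)f(p)f(q)\,dp\,dq.
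\]

\begin{lemma}\label{L:weak}
Whenever the integrals converge absolutely, $\int Q[f]\varphi\,dk=\langle G^M_\varphi\rangle$, where
\begin{equation}\label{G}
\begin{aligned}
G^M_\varphi(p,q)={}&h_+\chi_M(p,q)\,[\varphi(p+q)-\varphi(p)-\varphi(q)]\\
&+h_-\chi_M(q,p-q)\,[\varphi(q)+\varphi(p-q)-\varphi(p)]\\
&+h_-\chi_M(p,q-p)\,[\varphi(p)+\varphi(q-p)-\varphi(q)].
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
As in \cite[Lemma 2.1]{GST}, relabelling the variables in \eqref{defQ} gives
\[
\int Q[f]\varphi\,dk=\iiint\mathcal R_{k,k_1,k_2}\,[\varphi(k)-\varphi(k_1)-\varphi(k_2)]\,dk\,dk_1dk_2.
\]
In the terms containing $f_1f_2$, $ff_1$ and $ff_2$, take $(p,q)=(k_1,k_2)$, $(k,k_1)$ and $(k_2,k)$ respectively.
\end{proof}

\subsection{Estimates of the collision operator}
For $M>0$, let $Q_M$ be the bilinear operator defined by
\[
\int Q_M(f,g)\varphi\,dk=\frac1M\iint G^M_\varphi(p,q)f(p)g(q)\,dp\,dq,
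\]
so that $Q[f]=Q_{M[f]}(f,f)$.

\begin{lemma}\label{L:bilinear}
For $N\ge0$ and real functions $f,g$,
\begin{align}
\big\||k|^{-1}Q_M(f,g)\big\|_{L^1_N}&\le\frac{C_N}M\big(\|f\|_{L^1_N}\|g\|_{L^1}+\|f\|_{L^1}\|g\|_{L^1_N}\big),\label{bil1}\\
\|Q_M(f,g)\|_{L^1_N}&\le\frac{C_N}M\big(\|f\|_{L^1_N}E[|g|]+E[|f|]\,\|g\|_{L^1_N}\big).\label{bil2}
\end{align}
The same bounds hold for $Q_M-Q_{\widetilde M}$, with $1/M$ replaced by $|1/M-1/\widetilde M|$. If $f\ge0$, then $Q[f]\ge-2|k|f$.
\end{lemma}
\begin{proof}
By \eqref{G}, $Q_M(f,g)$ is a sum of nine terms. Up to sign, each is the image of $M^{-1}h_\pm\chi_Mf(p)g(q)\,dp\,dq$ under one of the maps $(p,q)\mapsto k\in\{p,q,p+q,p-q,q-p\}$, and hence has a density. In each term, \eqref{hbound} gives $h_\pm\le\frac12\min(|k|,|p|,|q|)$, and
\[
(1+|k|)^N\le2^N\big[(1+|p|)^N+(1+|q|)^N\big].
\]
This proves \eqref{bil1} and \eqref{bil2}. The bounds on the difference follow in the same way from \eqref{dM}. Four of the nine terms are negative. They have $k=p$ or $k=q$, so for $g=f\ge0$ and $M=M[f]$ each is at least $-\frac12|k|f(k)$.
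\end{proof}

\subsection{Lower bound of the solution}
The next lemma is a variant of \cite[Proposition 2.1]{GST}. We write $f_+=\max(f,0)$.

\begin{lemma}\label{L:lower}
Let a real function $f$ solve $\partial_tf+\mu_kf=Q[f_+]$ for a.e. $k$, with $f_0\ge0$. Then $f(t,k)\ge f_0(k)e^{-(2|k|+\mu_k)t}$. If moreover $0\ne f_0\in L^1_1$, and $\nu=0$ or $\gamma\le1$, then
\begin{equation}\label{Mlower}
M[f(t)]\ge M[f_0]\,e^{-2(m_0+\nu m_0^\gamma)t},\qquad m_0=m[f_0].
\end{equation}
\end{lemma}
\begin{proof}
We have $\partial_tf+\mu_kf\ge-2|k|f_+$. Thus $\partial_tf\ge0$ wherever $f<0$, which forces $f\ge0$. The first bound then follows from Gronwall's inequality. The second follows from Jensen's inequality for the probability measure $f_0\,dk/M[f_0]$.
\end{proof}

\section{Lipschitz estimates for $Q[f]$}\label{S:Lip}
Set $B[f]=|k|^{-1}Q[f]$.

\begin{proposition}\label{P:Lip}
For all nonnegative $f,g\in L^1$ and all $N\ge0$,
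\begin{equation}\label{BLip}
\|B[f]-B[g]\|_{L^1}\le C\|f-g\|_{L^1},\qquad \|B[f]\|_{L^1_N}\le C_N\|f\|_{L^1_N}.
\end{equation}
For $N\ge1$, we have $\|Q[f]\|_{L^1_N}\le C_Nm[f]\|f\|_{L^1_N}$, and $Q$ is Lipschitz in $L^1_N$ on every bounded set of nonnegative functions whose mass is bounded away from zero.
\end{proposition}
\begin{proof}
The bounds on $B[f]$ and $Q[f]$ are contained in Lemma \ref{L:bilinear}, and they cover the case $g=0$. Suppose that $M=M[f]\ge\widetilde M=M[g]>0$, and write
\begin{equation}\label{split}
Q[f]-Q[g]=Q_M(f-g,f)+Q_M(g,f-g)+(Q_M-Q_{\widetilde M})(g,g).
\end{equation}
By \eqref{bil1},
\[
\|B[f]-B[g]\|_{L^1}\le C\,\frac{M+\widetilde M}M\|f-g\|_{L^1}+C\,\frac{\widetilde M}M(M-\widetilde M)\le3C\|f-g\|_{L^1}.
\]
The last assertion follows from \eqref{split} and \eqref{bil2}.
\end{proof}

By Lemma \ref{L:lower} and Fubini's theorem, the solutions of \eqref{eq} are exactly the functions, locally bounded in time with values in $L^1$, which satisfy
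\begin{equation}\label{Duhamel}
f(t)=\Phi[f](t):=e^{-\mu_kt}f_0+\int_0^te^{-\mu_k(t-s)}|k|\,B[f_+(s)]\,ds.
\end{equation}

\begin{proposition}\label{P:local}
Let $\nu=0$ or $\gamma\le1$, and let $0\le f_0\in L^1_1$, $f_0\ne0$. There is a solution $f\in C([0,T_*);L^1_1)$ of which every solution that is locally bounded in $L^1_1$ is a restriction. If $T_*<\infty$, then $m[f(t)]$ is unbounded. If $f_0\in L^1_N$ with $N\ge1$, then $f\in C([0,T_*);L^1_N)$ and
\begin{equation}\label{Gronwall}
\|f(t)\|_{L^1_N}\le\|f_0\|_{L^1_N}\exp\Big(C_N\int_0^tm[f(s)]\,ds\Big).
\end{equation}
Finally, $f\in C^1([0,T_*);L^1_1)$ if $\nu=0$ or $f_0\in L^1_2$.
\end{proposition}
\begin{proof}
Multiplication by $e^{-\mu_kt}$ is a strongly continuous contraction semigroup on $L^1_N$. By Proposition \ref{P:Lip}, Picard's theorem gives a unique maximal solution of \eqref{Duhamel} in $L^1_N$, on an interval $[0,T_N)$. The local existence time depends only on an upper bound for the norm and a lower bound for the mass. Gronwall's inequality gives \eqref{Gronwall}.

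If $T_N<\infty$ and $m$ were bounded, \eqref{Gronwall} and \eqref{Mlower} would allow us to continue the solution. Since $m$ is continuous on $[0,T_1)$, this also shows that $T_N=T_1=:T_*$. The last statement follows from the equation.
\end{proof}

\section{Proof of Theorem \ref{T:global}}\label{S:global}
In this section the constants may depend on $\nu$ and $\gamma$. We use the bound
\begin{equation}\label{semigroup}
|k|^se^{-\mu_kt}\le C_st^{-s/\gamma},\qquad s\ge0.
\end{equation}

\medskip\noindent{\bf Step 1: Existence, uniqueness and stability.}
Fix $T<\infty$. Let $X$ be the space of bounded measurable maps $[0,T]\to L^1$, with norm $\sup_te^{-\zeta t}\|f(t)\|_{L^1}$. By \eqref{BLip} and \eqref{semigroup},
\[
\|\Phi[f]-\Phi[g]\|_X\le C\Big(\int_0^\infty s^{-1/\gamma}e^{-\zeta s}\,ds\Big)\|f-g\|_X.
\]
Since $\gamma>1$, the factor on the right is at most $\frac12$ for some $\zeta=\zeta(\nu,\gamma)$. Hence $\Phi$ has exactly one fixed point in $X$, for every $T$. For two solutions with different data, the same estimate gives
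\[
\|f-g\|_X\le\|f_0-g_0\|_{L^1}+\tfrac12\|f-g\|_X,
\]
which is \eqref{stab}.

\medskip\noindent{\bf Step 2: Propagation of moments.}
Let $f_0\in L^1_N$, $N\ge0$. The set of $f\in X$ such that $\|f(t)\|_{L^1_N}\le2e^{\zeta_Nt}\|f_0\|_{L^1_N}$ for all $t$ is closed, by Fatou's lemma. By the second bound in \eqref{BLip}, it is invariant under $\Phi$ if $\zeta_N$ is large. It therefore contains the fixed point, and \eqref{prop} follows. The singularity $(t-s)^{-1/\gamma}$ in \eqref{Duhamel} is integrable, so $f$ is continuous with values in $L^1_N$.

\medskip\noindent{\bf Step 3: Creation of moments.}
Given $N>0$, choose an integer $n$ such that $s=N/n<\gamma-1$. By \eqref{semigroup},
\[
(1+|k|)^s|k|e^{-\mu_kt}\le C_N\big(t^{-1/\gamma}+t^{-(1+s)/\gamma}\big),
\]
which is integrable near $t=0$. Using \eqref{Duhamel} and \eqref{prop} from a time $t_0$, we obtain, for $0\le j<n$,
\[
\|f(t_0+\tau)\|_{L^1_{(j+1)s}}\le C_N(1+\tau^{-s/\gamma})e^{C_N\tau}\|f(t_0)\|_{L^1_{js}}.
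\]
Applying this $n$ times with $\tau=t/n$ gives the stated bound on $\|f(t)\|_{L^1_N}$.

On $(0,\infty)$, both $f$ and $B[f]$ are continuous in $L^1$ and locally bounded in every $L^1_N$. By interpolation they are continuous in every $L^1_N$, and so is $\partial_tf=|k|B[f]-\mu_kf$. This completes the proof. \qed

\section{Lower estimates for $Q[f]$}\label{S:lower}
\subsection{Preliminaries}
For $p,q\ne0$, set
\begin{gather*}
a=\min(|p|,|q|),\qquad b=\max(|p|,|q|),\qquad A=a^2+b^2,\\
u=\frac{2p\cdot q}A,\qquad r_\pm=|p\pm q|=\sqrt{A(1\pm u)}.
\end{gather*}
Then
\[
h_\pm=h_0\,\eta(1\pm u),\qquad \eta(y)=\frac{\sqrt y}{1+y},\qquad
\frac a{\sqrt2}\le h_0:=\frac{ab}{\sqrt A}\le\min\Big(a,\frac{a+b}{2\sqrt2}\Big).
\]
The function $\eta$ increases on $[0,1]$ and satisfies $\eta(y)=\eta(1/y)$. We have $\eta(\frac14)=\frac25$, $\eta(1)=\frac12$ and $\eta(2)=\frac{\sqrt2}3$. In particular,
\begin{equation}\label{horder}
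h_+\ge\max(h_-,a/3)\ \text{ if }u\ge0,\qquad h_-\ge h_+\ \text{ if }u\le0.
\end{equation}

The broadening dominates the frequency mismatch above the wave number
\[
\rho=\rho(M)=\lambda_1^{1/4}M^{-1/2}+\lambda_2^{1/2}M^{-1}.
\]
Indeed, each triad in \eqref{G} has $S\ge b^2$ and $\Delta^2\le4(\lambda_1+\lambda_2S)$. Hence each of the three factors $\chi_M$ satisfies
\begin{equation}\label{chi}
1-\chi_M\le\min\Big(1,\frac{4\rho^4}{b^4}+\frac{4\rho^2}{b^2}\Big)\le\frac{8\rho^2}{b^2}.
\end{equation}
Let $G_\varphi$ denote \eqref{G} with $\chi_M$ replaced by $1$. We identify a radial function with its profile. For radial $\varphi$,
\begin{equation}\label{Glimit}
G_\varphi=h_+[\varphi(r_+)-\varphi(a)-\varphi(b)]+2h_-\varphi(r_-).
\end{equation}

\subsection{Monotonicity of the second moment}
\begin{lemma}\label{L:second}
For all $M>0$ and all $p,q\neq0$, we have $G^M_{|k|^2}\ge0$. If $p\cdot q\ge0$, then
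\[
G^M_{|k|^2}\ge2\min(p\cdot q,a^2)\,h_+\chi_M(p,q).
\]
\end{lemma}
\begin{proof}
By symmetry, assume $|p|=a$, and put $x=p\cdot q$. Set
\[
\Delta_+=\Delta(p,q),\quad\Delta_-=\Delta(p,q-p),\quad S_\pm=2(A\pm x),\quad\chi_\pm=\Big(1+\frac{\Delta_\pm^2}{M^2S_\pm^2}\Big)^{-1}.
\]
The three brackets in \eqref{G} equal $2x$, $2(b^2-x)$ and $2(a^2-x)$. The second is nonnegative, so
\begin{equation}\label{pair}
\tfrac12G^M_{|k|^2}\ge x\,h_+\chi_++(a^2-x)\,h_-\chi_-.
\end{equation}
By the convexity of $\omega$,
\[
\Delta_--\Delta_+=\omega_{q+p}+\omega_{q-p}-2\omega_q\ge0.
\]
If $x\ge0$, then $S_+\ge S_-$, hence $\chi_+\ge\chi_-$. Since also $h_+\ge h_-$, the claim follows from \eqref{pair}.

Let $x<0$. As $h_-\ge h_+$, it suffices to prove that $\chi_+\le(1+a^2/|x|)\chi_-$. This follows from
\begin{equation}\label{ratio}
\Big(\frac{\Delta_-}{\Delta_+}\Big)^2\le\Big(1+\frac{a^2}{|x|}\Big)\Big(\frac{S_-}{S_+}\Big)^2,
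\end{equation}
which we now prove. Dividing $\omega$ by $\sqrt{\lambda_2}$, we may assume $\lambda_2=1$, so that $\omega_{q\pm p}^2=\omega_q^2+a^2\pm2x$. Put $e=\sqrt A-b<a$. Since $\omega_q\ge b$, we have $(\omega_q^2+a^2)^{1/2}\le\omega_q+e$. The sign of $x$ and the concavity of the square root then give
\[
\omega_{q+p}\le\omega_q+e,\qquad\omega_{q+p}+\omega_{q-p}\le2\omega_q+2e.
\]
Thus $\Delta_+\ge a-e$ and $\Delta_--\Delta_+\le2e$. Using $\sqrt A\le b+(\sqrt2-1)a\le\sqrt2\,b$, we find
\[
\frac{\Delta_-}{\Delta_+}\le\frac{a+e}{a-e}=\frac{a+\sqrt A}b\le1+\frac{\sqrt2\,a}b\le1+\frac{2a}{\sqrt A}.
\]
On the other hand, $(S_-/S_+)^2\ge1+4|x|/A$, and by the Cauchy--Schwarz inequality
\[
\Big(1+\frac{a^2}{|x|}\Big)\Big(1+\frac{4|x|}A\Big)\ge\Big(1+\frac{2a}{\sqrt A}\Big)^2.
\]
This proves \eqref{ratio}.
\end{proof}

\subsection{The truncated second moment}
For $R>0$, we introduce the Huber function and an associated weight,
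\[
\psi(k)=\begin{cases}|k|^2,&|k|\le R,\\2R|k|-R^2,&|k|\ge R,\end{cases}
\qquad\Xi(p,q)=|p|\psi(q)+|q|\psi(p).
\]
The function $\psi$ is convex, $\psi(r)/r$ is nondecreasing and $\psi(r)/r^2$ is nonincreasing. Hence $a\psi(b)\le\Xi\le2a\psi(b)$ and $\psi(r_\pm)\le4\psi(b)$. By \eqref{hbound} and \eqref{chi},
\begin{equation}\label{error}
|G_\varphi|\le C\,\Xi,\qquad|G^M_\varphi-G_\varphi|\le C\,\frac{\rho^2}{b^2}\,\Xi,\qquad\text{whenever }|\varphi|\le\psi.
\end{equation}

\begin{lemma}\label{L:Huber}
There are absolute constants $c>0$ and $\varepsilon\in(0,\frac12)$ such that:
\begin{itemize}
\item[(a)] $G_\psi\ge c\,\Xi\,\min\{1,\ R/b+1-u\}$ for all $p,q\ne0$;
\item[(b)] $G_\psi\ge0.31\,\Xi$ if $b\le R/2$;
\item[(c)] $G_\psi\ge0.9\,\Xi$ if $a\le\varepsilon R$ and $b>R/2$.
\end{itemize}
\end{lemma}
\begin{proof}
By scaling we take $R=1$, and by symmetry $|p|=a$.

(a) We distinguish three cases.

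\emph{Case $u\le\frac34$.} By convexity, $\psi(r_+)+\psi(r_-)\ge2\psi(b)\ge\psi(a)+\psi(b)$. Since $\eta(1-u)\ge\frac25$ and $r_-\ge b/2$, formula \eqref{Glimit} gives
\[
G_\psi\ge(2h_--h_+)\psi(r_-)\ge\tfrac3{10}h_0\cdot\tfrac14\psi(b)\ge c\,\Xi.
\]

\emph{Case $u>\frac34$, $a\le1$.} Here $p\cdot q\ge\frac34ab$ and $a\ge\frac38b$. By convexity,
\[
\psi(r_+)-\psi(b)\ge\nabla\psi(q)\cdot p=2\min(b,1)\frac{p\cdot q}b\ge\frac32a^2.
\]
Therefore $G_\psi\ge h_+a^2/2\ge a^3/6\ge c\,\Xi$.

\emph{Case $u>\frac34$, $a>1$.} Since $(a+b)^2\le r_+^2+r_-^2$ and $a+b\ge r_+\ge\sqrt A$,
\[
\psi(r_+)-\psi(a)-\psi(b)=1-2(a+b-r_+)\ge1-\frac{r_-^2}{\sqrt A}.
\]
Also $\psi(r_-)\ge r_--\frac14$, and $2h_-r_-\ge ab\,r_-^2/A$ because $r_-^2\le A$. Using $h_+\le h_0/2$ and \eqref{horder}, we obtain
\[
G_\psi\ge h_+-\frac{ab\,r_-^2}{2A}+\frac{ab\,r_-^2}A-\frac{h_-}2\ge\frac a6+\frac{ab}2(1-u).
\]
This suffices, since $\Xi\le4ab$.

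(b) All the arguments of $\psi$ lie in the quadratic range, so
\[
G_\psi=h_0A\,P(u),\qquad P(u)=u\,\eta(1+u)+2(1-u)\eta(1-u).
\]
For $u\le0$, we have $P(u)\ge-\frac12|u|+\frac{2\sqrt2}3(1+|u|)>0.9$. For $u\ge0$, put $y=1-u$ and $s=\sqrt2/3$. Then
\[
P(u)\ge s(1-y)+y^{3/2}\ge s-\tfrac4{27}s^3>0.45.
\]
Finally, $h_0A=ab\sqrt A\ge\Xi/\sqrt2$, and $0.45/\sqrt2>0.31$.

(c) Since $a/b\le2\varepsilon$, we have, uniformly,
\[
h_\pm=\tfrac a2(1+O(\varepsilon)),\qquad\psi(r_\pm)=\psi(b)(1+O(\varepsilon)),\qquad\psi(a)=O(\varepsilon)\psi(b).
\]
Thus $G_\psi=a\psi(b)(1+O(\varepsilon))$. As $\psi(b)\ge b/2$, we also have $\Xi\le a\psi(b)(1+2\varepsilon)$. It remains to fix $\varepsilon$ small.
\end{proof}

\subsection{Narrow beams}
The bound (a) degenerates on the set
\[
\cB=\{(p,q):\ R/b+1-u\le\beta\},\qquad0<\beta<1,
\]
when $\beta$ is small. There $p$ and $q$ are long and nearly equal, and the dominant interaction doubles the wave number. We detect this doubling with the test function
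\[
\xi(k)=R\,(|k|-R)_+\,|k|^{i\theta},\qquad\theta=\frac\pi{\log2},
\]
for which $2^{i\theta}=-1$. Directly from the definitions,
\begin{equation}\label{xi}
|\xi|\le\min(R|k|,\psi/2),\qquad|R\,\partial_R\psi|,\ |R\,\partial_R\xi|\le\psi\one_{|k|>R}\quad(|k|\neq R).
\end{equation}
Set
\[
U=G_\xi+\tfrac23\big(|p|\xi(q)+|q|\xi(p)\big),\qquad V=R^{-1}\operatorname{Re}\big(\xi(p)\overline{\xi(q)}\big).
\]

\begin{lemma}\label{L:beam}
The kernels $U$, $V$, $G_\xi$ and $G_\xi^M$ vanish for $b\le R/2$. We have $|U|\le C\,\Xi$ and $|V|\le\Xi$. There is an absolute constant $\beta$ such that $|U|\le\Xi/15$ and $V\ge\Xi/5$ on $\cB$.
\end{lemma}
\begin{proof}
The first two assertions follow from the support of $\xi$, \eqref{error} and \eqref{xi}. As $\beta\to0$, we have $R/b\to0$, $r_-/b\to0$, $a/b\to1$ and $r_+/b\to2$, uniformly on $\cB$. With $v=Rb^{1+i\theta}$, it follows that
\begin{gather*}
\xi(p),\ \xi(q)=v+o(Rb),\qquad\xi(p+q)=-2v+o(Rb),\qquad\xi(p-q)=o(Rb),\\
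h_+=b/3+o(b),\qquad h_-=o(b),\qquad\Xi=4Rb^2(1+o(1)).
\end{gather*}
Hence $G_\xi=-\frac43bv+o(Rb^2)$, so that $U=o(\Xi)$ and $V=(\frac14+o(1))\Xi$.
\end{proof}

From now on, $\varepsilon$ and $\beta$ are fixed by Lemmas \ref{L:Huber} and \ref{L:beam}.

\subsection{Production of mass}
For $0\le f\in L^1_1$, $f\ne0$, we write $M,E,m$ for $M[f],E[f],m[f]$, and set
\[
m_\varepsilon=\frac1M\int_{|k|\le\varepsilon R}|k|f\,dk.
\]

\begin{lemma}\label{L:mass}
We have $|\int Q[f]\,dk|\le E$, and
\[
\frac1M\Big|\int Q[f]\,dk\Big|\le m_\varepsilon+\frac{2m^2}{\varepsilon R},\qquad
\frac1M\int Q[f]\,dk\le0.55\,m_\varepsilon+\frac{2m^2}{\varepsilon R}+2\rho.
\]
\end{lemma}
\begin{proof}
By \eqref{G}, $-h_+\le G^M_1\le2h_--h_+\chi_M(p,q)$, so $|G^M_1|\le h_0\le a$. This gives the first bound. By Markov's inequality,
\[
\frac1M\langle a\one_{b>\varepsilon R}\rangle\le\frac{2m}M\int_{|k|>\varepsilon R}f\,dk\le\frac{2m^2}{\varepsilon R},
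\]
and the second bound follows.

For the third, it remains to treat the pairs with $b\le\varepsilon R$. By \eqref{chi}, we have $h_+(1-\chi_M)\le\frac a2(1-\chi_M)^{1/2}\le2\rho$. Since $\eta(y)\ge\frac{\sqrt2}6y$ on $[0,2]$,
\[
G^M_1\le\Big(1-\frac{\sqrt2}6\Big)h_0-\frac{\sqrt2}6h_0u+2\rho.
\]
The formula $A^{-3/2}=\frac2{\sqrt\pi}\int_0^\infty s^{1/2}e^{-sA}\,ds$ shows that
\[
\langle h_0u\one_{b\le\varepsilon R}\rangle=\frac4{\sqrt\pi M}\int_0^\infty s^{1/2}\Big|\int_{|k|\le\varepsilon R}|k|\,k\,e^{-s|k|^2}f\,dk\Big|^2ds\ge0.
\]
Finally, $M^{-1}\langle h_0\one_{b\le\varepsilon R}\rangle\le m_\varepsilon/\sqrt2$, and $\frac1{\sqrt2}-\frac16<0.55$.
\end{proof}

\subsection{A Lyapunov functional}
Let $f\in C^1([0,T_*);L^1_1)$ be a solution given by Proposition \ref{P:local}, and let $R=R(t)>0$ be a $C^1$ function. Define
\begin{gather*}
Z_<=\int_{|k|\le R/2}\psi f\,dk,\qquad Z_>=\int_{|k|>R/2}\psi f\,dk,\qquad Z=Z_<+Z_>,\qquad Y=\int\xi f\,dk,\\
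J=\langle G^M_{|k|^2}\one_{b\le R/2}\rangle,\qquad I=\langle\Xi\one_{b>R/2}\rangle,\qquad D=\int\mu_k|k|f\,dk.
\end{gather*}
Lemma \ref{L:second} gives $J\ge0$. From the definitions and Jensen's inequality,
\begin{equation}\label{basic}
\langle\Xi\rangle=2mZ,\qquad I\ge2mZ_>,\qquad Z\le2RE,\qquad Z\ge Mm^2\ \text{ if }m\le R.
\end{equation}

\begin{proposition}\label{P:Lyap}
There are absolute constants $\kappa\in(0,\frac18]$, $c_0\in(0,\frac1{100}]$ and $K_0$ with the following property. The functional $\cF=Z-\kappa|Y|$ is locally Lipschitz and satisfies $Z/2\le\cF\le Z$, and
\begin{equation}\label{Lyap}
\cF'\ge J+c_0I+\Big(\frac85m_\varepsilon-\frac98\frac{|R'|}R\Big)Z_>-3RD
\end{equation}
at almost every time at which $R\ge K_0\rho$.
\end{proposition}
\begin{proof}
The functions $Z$ and $Y$ are $C^1$, because spheres have measure zero, and $|Y|\le Z/2$ by \eqref{xi}. This gives the first two claims. Note that $\cB\subset\{b>R/2\}$, and put
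\[
I_1=\langle\Xi\one_{\cB}\rangle,\qquad I_2=I-I_1,\qquad\mathcal E=C\frac{\rho^2}{R^2}I+\frac{|R'|}RZ_>+2RD.
\]
We differentiate $Z$ and $Y$ using Lemma \ref{L:weak}. By \eqref{error} and \eqref{xi}, the three terms of $\mathcal E$ bound, respectively, the error made in replacing $G^M$ by $G$ on $\{b>R/2\}$, the contribution of $R'$, and the contribution of the damping.

On $\{b\le R/2\}$ we have $G^M_\psi=G^M_{|k|^2}$. On $\{b>R/2\}$ we average parts (a) and (c) of Lemma \ref{L:Huber}, with weights $\frac19$ and $\frac89$, to obtain
\[
G_\psi\ge c_1\Xi\one_{\cB^c}+\tfrac45\Xi\one_{a\le\varepsilon R}
\]
with an absolute constant $c_1>0$. Therefore
\begin{equation}\label{Zprime}
Z'\ge J+c_1I_2+\tfrac85m_\varepsilon Z_>-\mathcal E.
\end{equation}

Next, $\langle U\rangle=\langle G_\xi\rangle+\frac43mY$, so Lemma \ref{L:beam} gives
\[
\big|Y'+\tfrac43mY\big|\le\tfrac1{15}I_1+CI_2+\mathcal E.
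\]
Since $|Y|\le RE$, the same lemma gives
\[
m|Y|\ge\frac{|Y|^2}{RM}=\langle V\rangle\ge\tfrac15I_1-I_2.
\]
Hence, almost everywhere and with an absolute constant $c_2$,
\begin{equation}\label{Yprime}
|Y|'\le-\tfrac43m|Y|+\big|Y'+\tfrac43mY\big|\le-\tfrac15I_1+c_2I_2+\mathcal E.
\end{equation}
Take $\kappa=\min(\frac18,\frac{c_1}{2c_2})$. Combining \eqref{Zprime} and \eqref{Yprime} yields
\[
\cF'\ge J+\min\Big(\frac{c_1}2,\frac\kappa5\Big)I+\frac85m_\varepsilon Z_>-\frac98\mathcal E.
\]
If $K_0$ is large, the first term of $\mathcal E$ is absorbed, and \eqref{Lyap} follows.
\end{proof}

\section{Proof of Theorem \ref{T:blow}}\label{S:blow}
\subsection{Growth of the mean wave number}
We keep the damping in the next proposition, for use in Section \ref{S:weak}.

\begin{proposition}\label{P:doubling}
There are absolute constants $\sigma,C_*>0$ with the following property. Let $f\in C^1([0,T_*);L^1_1)$ be a solution given by Proposition \ref{P:local}, and set $T_0=C_*/m_0$. If
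\begin{equation}\label{hyp}
\rho\le\sigma m_0\quad\text{and}\quad D\le\sigma m_0^2M\qquad\text{on }[0,T_0]\cap[0,T_*),
\end{equation}
then $T_*\le T_0$.
\end{proposition}
\begin{proof}
Set $\Lambda=8/(\varepsilon c_0)$ and $C_*=8\Lambda/c_0$, and suppose that $T_*>T_0$. We claim that if $m(t_0)=\ell\ge m_0$ and $\mathcal I=[t_0,t_0+C_*/(2\ell)]\subset[0,T_0]$, then $m$ takes the value $2\ell$ on $\mathcal I$. Applying the claim successively with $\ell=2^nm_0$, $n\ge0$, we find that the continuous function $m$ is unbounded on $[0,T_0]$, a contradiction.

To prove the claim, suppose that $m<2\ell$ on $\mathcal I$, and take the constant $R=\Lambda\ell$. Then $R\ge K_0\rho$ if $\sigma$ is small. By Lemma \ref{L:Huber}(b), \eqref{error} and $\Xi\le2ab^2$,
\[
J\ge0.31\langle\Xi\one_{b\le R/2}\rangle-C\rho^2E\ge c_0\langle\Xi\one_{b\le R/2}\rangle+0.6\,m_\varepsilon Z_<-C\rho^2E.
\]
Inserting this into \eqref{Lyap} and using \eqref{basic}, we get
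\[
\cF'\ge(2c_0m+0.6\,m_\varepsilon)\cF-C\rho^2E-3RD.
\]
Let $w=\cF/(RM)$. We have $M'\le\int Q[f]\,dk$ and $2m/(\varepsilon R)\le c_0/2$. Since $0.6>0.55$, Lemma \ref{L:mass} yields
\[
w'\ge\frac32c_0mw-2\rho w-C\frac{\rho^2m}R-\frac{3D}M.
\]
By \eqref{basic}, $w\le2m\le4\ell$ on $\mathcal I$, and $w(t_0)\ge\ell/(2\Lambda)$. Thus \eqref{hyp} gives
\[
w'\ge\tfrac32c_0mw-C\sigma\ell^2.
\]
As long as $w\ge\ell/(4\Lambda)$, we have $mw\ge w^2/2\ge\ell^2/(32\Lambda^2)$. For a small absolute $\sigma$, it follows that $w'\ge c_0w^2/2$ at these times, and hence throughout $\mathcal I$. This forces $w$ to become unbounded within the time $2/(c_0w(t_0))\le C_*/(2\ell)$, which contradicts $w\le4\ell$.
\end{proof}

\subsection{Proof of (ii) and (iii)}
Let $\nu=0$. Since $|G^M_{|k|}|\le Cab$, we have $|E'|\le CmE$. Together with $|M'|\le E$, this gives $|(1/m)'|\le C$. If $T_*<\infty$, then $m$ is unbounded, and therefore
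\[
m(t)\ge\frac c{T_*-t}.
\]
In view of \eqref{Mlower}, this proves (iii). At $t=0$ it gives the lower bound in (ii).

The hypothesis of (ii) reads $m_0\ge K_1\rho(M[f_0])$. For $t\le T_0$, \eqref{Mlower} gives $M\ge e^{-2C_*}M[f_0]$, so that $\rho\le e^{2C_*}\rho(M[f_0])$. With $K_1=e^{2C_*}/\sigma$, condition \eqref{hyp} holds. Hence $T_*\le C_*/m_0$.

\subsection{Proof of (i)}
Suppose that $T_*=\infty$. In this subsection, $c$ and $C$ may depend on $f_0$, $\lambda_1$, $\lambda_2$ and $d$, but not on $t$.

\medskip\noindent{\bf Step 1: Bounds on the mass.}
Applying (ii) with $f(t)$ as initial datum, we see that $m<K_1\rho$ for all $t$. Hence
\[
M'\le E\le K_1\rho M\le C(1+\sqrt M),
\]
and so $\sqrt M\le C(1+t)$. By \eqref{Mlower}, also $\log_+(1/M)\le C(1+t)$. Considering $M\ge1$ and $M\le1$ separately, we obtain
\begin{equation}\label{Theta}
\Theta:=(1+\sqrt M)\big(1+\log_+(1/M)\big)\le C(1+t).
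\end{equation}

\medskip\noindent{\bf Step 2: Large wave numbers.}
Choose
\[
R(t)=K\rho(M(t)),\qquad K=\max\Big(K_0,\frac{3K_1}{\varepsilon c_0}\Big).
\]
Then $m\le R$ and $RM\le C(1+\sqrt M)$. By the form of $\rho$ and Lemma \ref{L:mass},
\[
\frac{|R'|}R\le\frac{|M'|}M\le m_\varepsilon+\frac23c_0m.
\]
Proposition \ref{P:Lyap} and \eqref{basic} now give
\begin{equation}\label{tail}
\cF'\ge J+c_0mZ_>\ge J+\frac{c_0Z_>^2}{2RM}\ge J+\frac{cZ_>^2}\Theta.
\end{equation}
In particular $\cF$ is nondecreasing, and $Z\ge\cF(0)>0$ for all $t$.

\medskip\noindent{\bf Step 3: Nearly collinear triads.}
We claim that
\begin{equation}\label{Jlower}
J\ge\frac{cZ^2}\Theta\qquad\text{whenever }Z_<\ge Z/2.
\end{equation}
Fix such a time, and set $s_0=(Z_</(2M))^{1/2}$ and $s_j=2^js_0$. The ball $|k|\le s_0$ contributes at most $Z_</2$ to $Z_<$. Divide the region $s_0<|k|\le R/2$ into the shells
\[
\Omega_j=\{s_j<|k|\le\min(2s_j,R/2)\},\qquad0\le j<n,
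\]
where $s_j<R/2$, and let $Z_j=\int_{\Omega_j}|k|^2f\,dk$. Then $\sum_jZ_j\ge Z/4$. Moreover
\begin{equation}\label{shell}
Ms_j^2\ge\cF(0)/4.
\end{equation}
It follows that $R/s_0\le C(1+M^{-1/2})$, and so $n\le C(1+\log_+(1/M))$.

Let $\alpha_j=\min(1,Ms_j)^{1/2}$. Partition $\Omega_j$ into at most $C\alpha_j^{1-d}$ cells, in each of which any two vectors make an angle at most $\alpha_j$. If $p$ and $q$ lie in the same cell, then $p\cdot q\ge s_j^2/2$ and
\[
a+b-r_+=\frac{2(ab-p\cdot q)}{a+b+r_+}\le\frac{ab}{a+b}\,\alpha_j^2\le s_j\alpha_j^2\le Ms_j^2.
\]
Together with \eqref{shell}, this shows that
\[
\Delta(p,q)\le2\sqrt{\lambda_1}+\sqrt{\lambda_2}\,(a+b-r_+)\le CMs_j^2\le CMS.
\]
Thus $\chi_M(p,q)\ge c$. Lemma \ref{L:second} and \eqref{horder} give
\[
G^M_{|k|^2}(p,q)\ge cs_j^3\ge\frac c{s_j}|p|^2|q|^2.
\]
By Lemma \ref{L:second} again, all other pairs contribute nonnegatively to $J$. The Cauchy--Schwarz inequality over the cells of each shell therefore yields
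\begin{equation}\label{cells}
J\ge c\sum_{j<n}\frac{\alpha_j^{d-1}}{Ms_j}Z_j^2.
\end{equation}

We next check that $\alpha_j^{d-1}\ge c\alpha_j^2$. This is clear if $d\le3$. Suppose instead that $\Pi=\int kf_0\,dk\ne0$. The kernel \eqref{G} vanishes for linear test functions, so the momentum is conserved and $E\ge|\Pi|$. By \eqref{basic},
\[
(Ms_0)^2\ge MZ/4\ge E^2/4\ge|\Pi|^2/4,
\]
so that $\alpha_j\ge c$. In both cases,
\[
\frac{\alpha_j^{d-1}}{Ms_j}\ge\frac c{\max(1,Ms_j)}\ge\frac c{1+\sqrt M}.
\]
Inserting this into \eqref{cells} and using $\sum_jZ_j^2\ge Z^2/(16n)$, we obtain \eqref{Jlower}.

\medskip\noindent{\bf Step 4: Conclusion.}
At every time, either $Z_>\ge Z/2$ or $Z_<\ge Z/2$. Hence \eqref{Theta}, \eqref{tail} and \eqref{Jlower} imply
\[
\cF'\ge\frac{c\,\cF^2}{1+t}\qquad\text{for a.e. }t>0.
\]
Integration gives $1/\cF(0)\ge c\log(1+t)$ for all $t$, which is impossible. The proof of Theorem \ref{T:blow} is complete. \qed

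\section{Proof of Theorem \ref{T:weak}}\label{S:weak}
For the datum $f_0^L$, we have $M(0)=M[g]$ and $m_0=L\,m[g]$, so $T_0=C_*/m_0\to0$ as $L\to\infty$. By Proposition \ref{P:local}, $f^L\in C^1([0,T_*^L);L^1_1)$. Let $\mathcal I_L=[0,T_0]\cap[0,T_*^L)$. Since $\gamma<1$, \eqref{Mlower} shows that, for large $L$,
\begin{equation}\label{ML}
M(t)\ge e^{-3C_*}M[g]\qquad\text{on }\mathcal I_L.
\end{equation}

Fix $H>1$, and suppose that $m\le Hm_0$ on $\mathcal I_L$. Then $T_*^L>T_0$ by Proposition \ref{P:local}. Below, $C$ may depend on $g$, $H$ and the parameters of the equation, but not on $L$. By \eqref{Gronwall}, $\|f^L(t)\|_{L^1_2}\le CL^2$ on $[0,T_0]$. Using \eqref{ML} and H\"older's inequality, we obtain on this interval
\[
\rho\le C,\qquad\frac DM\le2\nu\Big(\frac{\|f^L(t)\|_{L^1_2}}M\Big)^{(1+\gamma)/2}\le CL^{1+\gamma}.
\]
Since $1+\gamma<2$, condition \eqref{hyp} holds for large $L$. Proposition \ref{P:doubling} then gives $T_*^L\le T_0$, a contradiction.

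Hence, for all large $L$, there is a time $t\in\mathcal I_L$ with $m(t)>Hm_0$. For large $L$ we also have $E[f_0^L]\ge M[f_0^L]$, so \eqref{ML} gives
\[
\|f^L(t)\|_{L^1_1}\ge He^{-3C_*}E[f_0^L]\ge\tfrac12He^{-3C_*}\|f_0^L\|_{L^1_1}.
\]
As $H$ is arbitrary, the theorem follows. \qed

\end{document}
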